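# Exact Form of the Ground State of Tight-Binding Hamiltonians on the Penrose Tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the ground state of vertex models on the rhombic Penrose tiling. The hopping integrals and on-site energies may be arbitrary local functions that respect the symmetry of the tiling, provided that the hopping is of one sign. No parameter is tuned or assumed small. The positive eigenfunction at the bottom of the spectrum is unique and equals $A\beta^m$, where $m$ is the arrow potential and $A$ is a Hölder continuous function of the local environment. The same holds on the Ammann–Beenker tiling. This proves the ansatz that Kalugin and Katz proposed for these ground states on numerical evidence, and it fixes their multifractal dimensions in terms of $\beta$.

## I. Introduction

Quasicrystals [1] have long-range order without a lattice of periods, so Bloch's theorem does not describe their electrons. The usual testing ground for a substitute is a tight-binding model with one orbital on each vertex of a Penrose tiling,

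$$(H\phi)(x)=\varepsilon_x\phi(x)-\sum_y t_{xy}\,\phi(y).\tag{1.1}$$

We make two assumptions.

- The hopping integrals satisfy $t_{xy}=t_{yx}\ge0$. They are positive on the edges of the tiles, and vanish for $x=y$ and for $|x-y|>r_0$.
- The real numbers $\varepsilon_x$ and $t_{xy}$ are determined by a patch of fixed radius around $x$. They do not change when this patch is translated, rotated or reflected.

Sutherland [2] obtained the ground state $\beta^{m}$ by tuning the on-site energies, where $m$ is a potential derived from the matching rules. Tokihiro, Fujiwara and Arai [3] adapted the idea to the center model. Repetowicz, Grimm and Schreiber [4] found eigenstates $A\beta^m$ of the vertex model in which $A$ takes finitely many values. Their Hamiltonian has hopping $d_1,\dots,d_4$ along the diagonals of the rhombi and eight on-site energies, and these parameters must again obey special relations.

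Kalugin and Katz [5] proposed that the tuning is unnecessary if $A$ may depend continuously on the whole environment of a site. They supported this numerically for the ground states on the Penrose and Ammann–Beenker tilings. Macé et al. [6] extended the numerical evidence to models with on-site terms and derived the multifractal spectrum from the ansatz. Yamamoto and Takemori [7] recently constructed approximations with finitely many classes of sites. These works do not prove that the ground state has the proposed form. We prove it at every coupling strength.

**Theorem.** *Let $H$ satisfy the two assumptions, and let $E_0$ be the bottom of its spectrum. On every Penrose tiling, $H\psi=E_0\psi$ has a positive solution, unique up to a factor. There are constants $\beta,\alpha,C>0$, depending only on $H$, such that the suitably normalized solution is*

$$\psi(x)=A(x)\,\beta^{\,m(x)},\qquad C^{-1}\le A\le C,\tag{1.2}$$

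*and*

$$|A(x)-A(y)|\le C\,r^{-\alpha}\tag{1.3}$$

*whenever the patches of radius $r$ around $x$ and $y$ are translates of each other. The sites $x,y$ may belong to different tilings. The same statements hold for the Ammann–Beenker tiling.*

The theorem includes the pure hopping model. It also includes the model of Ref. [4] for all $d_1,\dots,d_4\ge0$ and all on-site energies. That paper uses the opposite overall sign, so $E_0$ corresponds to the top of its spectrum.

The proof uses the fact that flipping a Conway worm is a reflection. Kalugin and Katz already related the parameter of their ansatz to worms [5]. We also adapt sup-convolution from the theory of viscosity solutions [8], Moser's logarithmic estimate [9], and the reflection of curves used on Sierpiński carpets by Barlow and Bass [10] and by Bourdon and Kleiner [11]. The recursion in Sec. IV follows the pattern of coupling arguments for chains with decaying memory [12].

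Section II collects the geometry. In Sec. III we prove a Harnack inequality on all scales, which gives uniqueness. Section IV extracts $\beta$ from the jump of the ground state across a worm, and Sec. V completes the proof. The generalized dimensions follow in Sec. VI, and Sec. VII concludes.

## II. Potential and mirror lines

Throughout, $B(x,r)$ is a disc, and $C,c>0$ are constants that depend only on $H$. We write $a\asymp b$ if $c\le a/b\le C$. The exponent $\alpha\in(0,1]$ will be decreased finitely many times. Radii are assumed to exceed a suitable constant, and $r_0\ge2$.

### A. The tilings

Let $\zeta=e^{2\pi i/5}$, $\tau=(1+\sqrt5)/2$ and $\mathcal O=\mathbb Z[\zeta]$. Let $x\mapsto x^*$ be the automorphism with $\zeta^*=\zeta^2$. The translation class is the ring homomorphism $t:\mathcal O\to\mathbb Z/5$ with $t(\zeta)=1$, and $L$ is its kernel.

Let $P_1$ be the pentagon with corners $\zeta^j$, and put $P_2=-\tau P_1$, $P_3=\tau P_1$, $P_4=-P_1$. By de Bruijn's construction [13,14], the points $x\in\mathcal O$ with

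$$t(x)\ne0,\qquad x^*-\xi\in P_{t(x)}$$

are the vertices of a Penrose tiling $T_\xi$ whenever $\xi$ is regular in the sense defined below. Edges join vertices that differ by $\pm\zeta^j$. All other Penrose tilings are limits of translates of these. They are linearly repetitive [15]: each patch of radius $r$ has a translate in every disc of radius $Cr$ of every Penrose tiling.

Let $G$ be the group of maps $x\mapsto\pm\zeta^jx+\lambda$ and $x\mapsto\pm\zeta^j\bar x+\lambda$ with $\lambda\in L$. Starring the coefficients of $g$ gives an isometry $g^*$, and $gT_\xi=T_{g^*\xi}$.

A *wall* is a line $\ell=\lambda+i\zeta^j\mathbb R$ with $\lambda\in L$. Its star is $\ell^*=\lambda^*+i\zeta^{2j}\mathbb R$. The reflection $s$ in $\ell$ belongs to $G$, and $s^*$ is the reflection in $\ell^*$. The group $G$ permutes the walls transitively. A parameter is *regular* if it lies on no starred wall. We say that $\ell$ *separates* two parameters if they lie on opposite sides of $\ell^*$.

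The potential $m$ counts, with sign, the matching arrows on the edges between classes 2 and 3 along a path [2,4]. It is defined up to a constant and has the following known properties.

- It changes by $\pm1$ along these edges and is constant along the others.
- Its increments are determined locally by the tiling and are preserved by isometries.
- Its values at old vertices are preserved by two-fold inflation. Hence $|m(x)-m(y)|\le C\log(2+|x-y|)$.

We shall use three geometric facts.

**(P1)** *There is $r_1>r_0+2$ with the following property. If no wall within distance $r_1$ of $x$ separates $\xi$ from $\xi'$, then $T_\xi$ and $T_{\xi'}$ have the same vertices in $B(x,r_0)$, the same differences of $m$ between them, and the same equation (1.1) at $x$.*

Indeed, each corner of $P_t$ is $p^*$ for some $p\in\mathcal O$ with $t(p)=t$ and $|p|\le1$. If $y$ is a vertex of only one of the two tilings, a wall through one of the points $y-p$ therefore separates $\xi$ from $\xi'$.

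**(P2)** *For $z\in\frac12\mathcal O$ and any wall $\ell$, either $z\in\ell$ and $z^*\in\ell^*$, or*

$$\operatorname{dist}(z,\ell)\operatorname{dist}(z^*,\ell^*)\ge 1/16.\tag{2.1}$$

This holds because four times the two distances are the absolute values of conjugate elements of $\mathbb Z[\tau]$.

The crossing point of two walls is the center of a rotation in $G$, so it lies in $\frac12\mathcal O$. Consequently, if $\rho\vartheta\le c$, the walls that meet $B(y,\rho)$ and whose stars meet $B(\xi,\vartheta)$ are pairwise nonparallel. If there are at least two, they all pass through one point $z$, and their stars pass through $z^*$. The full set of walls through $z$ is closed under its own reflections. Their stars thus cut the plane into congruent sectors of angle at least $36^\circ$.

**(P3)** *For every $R>0$, each set $B(z,R)\times B(\eta,C/R)$ contains a point $(\lambda,\lambda^*)$ with $\lambda\in L$, and contains boundedly many. The same holds for $L\cap i\mathbb R$ if $z,\eta\in i\mathbb R$.*

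These points form a lattice invariant under multiplication by $(\tau,-1/\tau)$, which reduces the claim to $R\asymp1$.

We fix $o=1$, $\xi_0=o^*$ and $T_0=T_{\xi_0}$. A reflection in a wall sends class $t$ to class $-t$, so $o$ lies on no wall. By (P2), $\xi_0$ is regular.

### B. A length function

**Lemma 1.** *For each $R$ there is a function $N$ of the regular parameters, with $N(\xi_0)=0$, such that*

(a) $N(\xi)\ge R|\xi-\xi_0|$;

(b) $N(s^*\xi)\le N(\xi)-1$ *if the wall $\ell$ of $s$ meets $B(o,2R)$ and separates $\xi$ from $\xi_0$;*

(c) $|N(g^*\xi)-N(\xi)|\le C(1+R|g^*\xi_0-\xi_0|)$ *for $g\in G$.*

*Proof.* Let $\|v\|$ be the sum of the absolute components of $v$ along the five wall normals. With $b=2\cdot10^4$, give each wall $\ell'$ the weight

$$w_{z,\eta}(\ell')=\max\Big\{0,\;1-\frac{\operatorname{dist}(z,\ell')}{200R}-bR\operatorname{dist}(\eta,\ell'^*)\Big\}.$$

By (2.1), at most one wall of each direction has positive weight. Let $n_{z,\eta}(\xi)\in[0,5]$ be the total weight of the walls that separate $\xi$ from $\xi_0$. Define

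$$N(\xi)=600\,bR\,\|\xi-\xi_0\|+2\,n_{o,\xi}(\xi).$$

Properties (a) and (c) follow at once.

For (b), let $a_0$ and $a_1$ be the distances of $\xi_0$ and $\xi$ from $\ell^*$. By (2.1), $a_0\ge1/(32R)$. Replacing $\xi$ by $s^*\xi$ changes the absolute normal component of $\xi-\xi_0$ from $a_0+a_1$ to $|a_0-a_1|$. The other four terms of the norm add up to an even convex function of this component. So the norm drops by at least $2\min(a_0,a_1)$. If $a_1\ge1/(100bR)$, the first term of $N$ drops by at least 12, and (b) follows.

Otherwise, let $z$ be the projection of $o$ on $\ell$, and $\eta$ that of $\xi$ on $\ell^*$. The weights $w_{z,\eta}$ are invariant under $s$, and $\ell$ has weight 1. Put

$$D(\xi',\xi'')=\tfrac12\sum_{\ell'\neq\ell}w_{z,\eta}(\ell')\,\big|\operatorname{sgn}_{\ell'}\xi'-\operatorname{sgn}_{\ell'}\xi''\big|,$$

where the sign gives the side of $\ell'^*$ and is zero on it. This pseudometric is invariant under $s^*$ and additive along segments. If the segment $[\xi_0,\xi]$ meets $\ell^*$ at $p$, then

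$$D(\xi_0,s^*\xi)\le D(\xi_0,p)+D(p,s^*\xi)=D(\xi_0,\xi).$$

Hence $n_{z,\eta}(s^*\xi)\le n_{z,\eta}(\xi)-1$. Each of the weight systems $w_{o,\xi}$ and $w_{o,s^*\xi}$ differs from $w_{z,\eta}$ on at most ten walls, and by at most $1/50$ on each. Therefore $n_{o,s^*\xi}(s^*\xi)\le n_{o,\xi}(\xi)-3/5$, which gives (b). ∎

## III. Positive solutions of the tight-binding equations

All Penrose tilings contain the same patches, so they have the same $E_0$. We shift the energy to $E_0=0$. A function is a solution, subsolution or supersolution at $x$ if $H\phi(x)=0$, $\le0$ or $\ge0$, respectively. A *bond* is a pair with $t_{xy}>0$, and paths consist of bonds.

### A. Elementary properties

By the Perron–Frobenius theorem, the restriction of $H$ to a finite set is positive definite and has a nonnegative inverse. So boundary value problems are solvable and the comparison principle holds.

If $u>0$ and $(H+1)u\ge0$, then $t_{xy}u(y)\le(\varepsilon_x+1)u(x)$. The ratio of the values of $u$ at a bounded distance is therefore bounded. In particular, the normalized Green functions $(H+\delta)^{-1}1_y$ have a positive solution as a limit point when $\delta\downarrow0$ and $y\to\infty$.

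If $u$ is a positive supersolution and $v$ a positive subsolution, then $a=u/v$ satisfies

$$\sum_y t_{xy}v(x)v(y)\,[a(y)-a(x)]\le0.\tag{3.1}$$

By the minimum principle, each site $x$ of a finite region where (3.1) holds is joined to the outside by a path on which $a\le a(x)$.

For a positive solution $v$, the *$v$-walk* jumps from $x$ to $y$ with probability $t_{xy}v(y)/(\varepsilon_xv(x))$. Its harmonic functions are the quotients of solutions by $v$.

### B. A subsolution with approximate symmetries

**Lemma 2.** *For each $R$ there is a positive function $\Psi=\Psi_R$ on the plane that is a subsolution at the vertices of $T_0$ in $B(o,R)$ and satisfies*

$$\Psi(y)\le e^{C(1+|x-y|)}\Psi(x),\qquad \Psi(gx)\le e^{C(1+R|g^*\xi_0-\xi_0|)}\Psi(x)\quad(g\in G).\tag{3.2}$$

*Proof.* Let $0<\delta<1$. The ground state $\phi_0\geq0$ of a large finite region, extended by zero, obeys $H\phi_0\le\delta\phi_0$. Then $\phi=(H+1)^{-1}\phi_0$ is positive and bounded, with $-\phi\le H\phi\le\delta\phi$. Extend $\phi$ to the plane by its value at a nearest vertex. It satisfies the first bound in (3.2), uniformly in $\delta$.

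Choose $K>1$ with $\phi(y)\le\frac K2\phi(x)$ for $|x-y|\le2r_1$, and set

$$\Psi(x)=\sup_{g\in G}\phi_g(x),\qquad \phi_g(x)=K^{-N(g^*\xi_0)}\phi(g^{-1}x).$$

The first bound in (3.2) is inherited from $\phi$. The second follows from Lemma 1(c).

Let $x\in B(o,R)$ be a vertex, and suppose $\phi_g(x)>\Psi(x)/2$. If a wall within distance $r_1$ of $x$ separated $g^*\xi_0$ from $\xi_0$, Lemma 1(b) would give $\phi_{sg}(x)\ge2\phi_g(x)>\Psi(x)$, which is impossible. By (P1), $gT_0$ and $T_0$ thus have the same equation at $x$, and

$$(\varepsilon_x-\delta)\phi_g(x)\le\sum_yt_{xy}\phi_g(y)\le\sum_yt_{xy}\Psi(y).$$

Letting $\phi_g(x)\to\Psi(x)$ gives $H\Psi\le\delta\Psi$ in $B(o,R)$. Now normalize $\Psi(o)=1$ and take a pointwise cluster point as $\delta\downarrow0$. ∎

### C. A crossing estimate

**Lemma 3.** *Let $u$ be a positive supersolution and $v$ a positive solution in a disc $B(x_0,300R)$ of any Penrose tiling. If $u\ge v$ along a path leading from $B(x_0,R)$ out of $B(x_0,100R)$, then $u\ge cv$ on $B(x_0,R)$. The same holds for $v=\Psi_{R'}$ if the disc lies in the part $B(o,R')$ of $T_0$, with $c$ depending on $R'/R$.*

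*Proof.* By linear repetitivity, we may assume that the disc lies in the part $B(o,R')$ of $T_0$, with $R'\le CR$. Put $\Psi=\Psi_{R'}$, $c_{xy}=t_{xy}\Psi(x)\Psi(y)$ and $f=\log(u/v)$. Interpolate $f$ linearly on half-tiles, and draw bonds as straight segments.

Suppose that $f=-\Delta$ at a vertex of $B(x_0,R)$. By (3.1), there are two paths from $B(x_0,R)$ out of $B(x_0,100R)$, with $f\ge-C$ on one and $f\le-\Delta+C$ on the other. We must bound $\Delta$.

*Energy bound.* Let $\chi$ equal 1 on $B(x_0,100R)$ and vanish outside $B(x_0,200R)$. Multiply (3.1) for $a=u/\Psi$ by $\chi^2/a$ and sum over $x$. This gives

$$\sum_{\rm bonds}c_{xy}\Big(\chi_x\sqrt{a_y/a_x}-\chi_y\sqrt{a_x/a_y}\Big)^2\le\sum_{\rm bonds}c_{xy}(\chi_x-\chi_y)^2.$$

Where $\chi_x=\chi_y=1$, the square on the left is at least $(\log a_x-\log a_y)^2$. The same bound holds for $v/\Psi$. Hence

$$\mathcal E:=\sum_{{\rm bonds\ in\ }B(x_0,100R)}c_{xy}(f_x-f_y)^2\le4\sum_{\rm bonds}c_{xy}(\chi_x-\chi_y)^2.\tag{3.3}$$

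*A length on the vertices.* For $z\in B(x_0,90R)$, let $\Theta(z)$ be the oscillation of $f$ on $B(z,r_0)$. Put $\Theta=0$ elsewhere. Then $\Psi(z)^2\Theta(z)^2$ is at most $C$ times the part of $\mathcal E$ that comes from edges near $z$.

Let $\mathcal A$ consist of the $g\in G$ with $|gx_0-x_0|\le C_1R$ and $|g^*\xi_0-\xi_0|\le C_1/R$, where $C_1$ is a large constant. By (P3), $\mathcal A$ has boundedly many elements. For $W(x)=\sum_{g\in\mathcal A}\Theta(gx)$, the bounds (3.2) give

$$\sum_x\Psi(x)^2W(x)^2\le C\mathcal E.\tag{3.4}$$

We claim that $\sum W\ge\Delta-C$ along every path that leads from $B(x_0,100R)$ out of $B(x_0,200R)$.

Let $\sigma$ be the part of the path from its first vertex $p$ to the first vertex $q$ with $|q-p|\ge R$. The group $G$ contains the reflections through any point of $L$ in all directions that are multiples of $18^\circ$. Choose two perpendicular such directions, each making an angle between $33^\circ$ and $57^\circ$ with $q-p$. By (P3), choose $\lambda,\lambda'\in L$ within $R/100$ of $(3p+q)/4$ and $(p+3q)/4$, with stars within $C/R$ of $\xi_0$.

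The four lines through $\lambda$ and $\lambda'$ in these directions bound a rectangle $Q$ with sides between $R/4$ and $R$. Each line meets $\sigma$, because $p$ and $q$ lie on opposite sides of it.

The four reflections generate a tiling by rectangles $gQ$. Follow the circle $|z-x_0|=50R$ by a closed chain of boundedly many rectangles $g_kQ$, consecutive ones sharing a side. The $g_k$ are words of bounded length in the four reflections, so they belong to $\mathcal A$ if $C_1$ is large. Since $\sigma$ meets all four lines, $g_k\sigma$ meets $g_{k+1}\sigma$.

The union of the curves $g_k\sigma$ is thus connected and lies within $10R$ of the circle. It contains a loop around $B(x_0,R)$, so it meets both of the paths found at the start. The oscillation of $f$ on this union is at least $\Delta-C$ and at most $\sum_{x\in\sigma}W(x)$. This proves the claim.

*Conclusion.* Assume $\Delta>C$, and give the bond $xy$ the length $W(x)+W(y)$. Let $\chi$ be the resulting distance to the outside of $B(x_0,200R)$, divided by $\Delta-C$ and truncated at 1. By the claim, $\chi$ may be used in (3.3). Together with (3.4), this gives $\mathcal E\le C'(\Delta-C)^{-2}\mathcal E$. Since $\mathcal E>0$, the number $\Delta$ is bounded. ∎

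### D. Uniqueness and growth

Let $u,v$ be positive solutions in $B(x,R)$. By (3.1), applied to $v/u$, each value of $u/v$ is matched or exceeded along a path to the boundary. Lemma 3 and a covering argument then give the Harnack inequality

$$\max_{B(x,R/2)}u/v\le C\min_{B(x,R/2)}u/v.\tag{3.5}$$

The usual iteration [9] turns this into

$$\operatorname*{osc}_{B(x,r)}\log(u/v)\le C(r/R)^\alpha,\qquad1\le r\le R/2.\tag{3.6}$$

Letting $R\to\infty$ shows that the positive solution $\psi$ of each tiling is unique up to a factor.

Next, let a half-plane lie within distance $r$ of $x$. The probability that the $\psi$-walk enters it before leaving $B(x,300\rho)$ is superharmonic in that disc and equals 1 on the half-plane. For $\rho\ge2r$, Lemma 3 shows that it is at least $c$ on $B(x,\rho)$. Iterating over $\rho$ gives

$$\mathbb P_x\big(\text{the walk leaves }B(x,R)\text{ before it enters the half-plane}\big)\le C(r/R)^\alpha.\tag{3.7}$$

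**Lemma 4.** *On $T_0$, $|\log\psi(x)-\log\psi(o)|\le C\log(2+|x-o|)$.*

*Proof.* For $k\ge k_0$, use (P3) to choose $x_k\in o+L$ with $|x_k-x|\le C2^k$ and $|x_k^*-\xi_0|\le2^{-k}/100$. Take $x_k=o$ once $2^k\ge|x-o|$. Since $\psi(x_{k_0})\asymp\psi(x)$, it suffices to prove $\psi(x_k)\asymp\psi(x_{k+1})$.

Put $r=2^k$. By (2.1) and (P1), the patches of radius $2r$ around $x_k$ and $x_{k+1}$ are translates of the one around $o$. So (3.5) gives

$$\frac{\psi(x_{k+1}+y)}{\psi(x_k+y)}\asymp\frac{\psi(x_{k+1})}{\psi(x_k)},\qquad|y|\le r.$$

Copy a disc of radius $Cr$ around $x_k$ into $B(o,C'r)$, and carry $\Psi_{C'r}$ back as a function $\Psi$. By (3.2), $\Psi(x_{k+1}+y)\asymp\Psi(x_k+y)$.

By Lemma 3, a lower bound for $\psi/\Psi$ on a disc of radius at least $r$ extends to the concentric disc of radius larger by $r/200$, at the cost of a constant factor. Repeating this boundedly often shows that the minima of $\psi/\Psi$ on $B(x_k,r)$ and on $B(x_{k+1},r)$ are comparable. The three comparisons together give $\psi(x_k)\asymp\psi(x_{k+1})$. ∎

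## IV. The jump across a worm

In this section, $\ell_0=i\mathbb R$ and $sx=-\bar x$. Let $\eta\in\ell_0^*$ lie on no other starred wall. Let $S_\eta$ be the limit of $T_\xi$ as $\xi\to\eta$ with $\operatorname{Re}\xi>0$. The limit from the other side is $sS_\eta$. By (P1), the two tilings differ only in a strip around $\ell_0$, the worm.

We first note that these tilings are linearly repetitive along the wall. For $|\operatorname{Re}x|\le\rho$, the patch of $S_\eta$ in $B(x,\rho)$ can change only when $\eta$ passes a point $z^*$, where $z\in\ell_0$ is a crossing of walls within $C\rho$ of $x$. By (2.1), these points $z^*$ are at least $c/\rho$ apart. Moreover, $S_\eta+\lambda=S_{\eta+\lambda^*}$ for $\lambda\in L\cap i\mathbb R$. By (P3), a vertical translate of the patch therefore occurs in every $S_{\eta'}$ within $C\rho$ of every point of $\ell_0$.

Let $\psi$ be the positive solution of $S_\eta$, and put

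$$F(x)=\psi(sx)/\psi(x).$$

For $\operatorname{Re}x>r_1$, both $\psi$ and $\psi\circ s$ solve the same equation. So $F$ is harmonic there for the $\psi$-walk.

### A. Boundedness

Let $\phi=(H+\delta)^{-1}1_y$, where $0<\delta<1$ and $y$ is a vertex within distance 2 of $\ell_0$. Both $\phi$ and $\phi\circ s$ are square summable and are annihilated by $H+\delta$ for $\operatorname{Re}x>r_1$. They are comparable on the layer $r_1-r_0<\operatorname{Re}x\le r_1$, by Sec. III A. The resolvent of the half-plane preserves positivity, so they are comparable in the whole half-plane.

Normalize $\phi$, let $\delta\downarrow0$ and $y\to\infty$, and use uniqueness. We obtain $F\asymp1$, uniformly in $\eta$.

### B. Convergence

Fix a large constant $d_0$. Put $d_n=2^nd_0$ and $\Lambda_n=\{d_n-r_0<\operatorname{Re}x\le d_n\}$. Let $F_n^+$ and $F_n^-$ be the supremum and infimum of $F$ over all $\eta$ and all vertices in $\Lambda_n$, and let $\omega_n=F_n^+-F_n^-$.

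By (3.7), a walk started to the right of $\Lambda_n$ reaches it almost surely. Hence $F_n^-\le F\le F_n^+$ to the right of $\Lambda_n$, and the intervals $[F_n^-,F_n^+]$ are nested. We show that they shrink geometrically.

Let $k$ be large, $\rho=d_{n+k}$ and $\theta=2^{-\alpha/2}$. Suppose that two of the tilings agree on $B(x,\rho)$, where $x\in\Lambda_{n+1}$, and mark the quantities of the second by a prime. We claim that

$$|F(x)-F'(x)|\le e_n:=C\theta^k\Big(\theta^n+\sum_{j=0}^n\theta^{\,n-j}\omega_j\Big),\tag{4.1}$$

with $C$ independent of $k$.

To see this, take $j\le n$ and $y\in\Lambda_{j+1}\cap B(x,\rho/2)$. Run both walks from $y$ until they enter $\Lambda_j$ or leave $B(y,\rho_j)$, where $\rho_j=\sqrt{\rho d_j}$. By (3.7), the second event has probability at most $C\theta^{n+k-j}$.

The probabilities of a path ending at $z$ under the two walks have the ratio

$$\frac{\psi'(z)\psi(y)}{\psi(z)\psi'(y)}=1+O(\theta^{n+k-j}),$$

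by (3.6). At every endpoint, both $F$ and $F'$ lie in $[F_j^-,F_j^+]$. Therefore

$$|F(y)-F'(y)|\le\max_{z\in\Lambda_j,\ |z-y|\le\rho_j+r_0}|F(z)-F'(z)|+C\theta^{n+k-j}\omega_j.$$

We may iterate from $j=n$ down to $j=0$, because $\sum_j(\rho_j+r_0)\le\rho/2$ for large $k$. On $\Lambda_0$, the points $z$ and $sz$ are at bounded distance, so (3.6) gives $|F-F'|\le C\rho^{-\alpha}$. This proves (4.1).

Now fix one tiling and one vertex $x\in\Lambda_{n+1}$. Suppose that $F(x)\ge F_n^-+\omega_n/2$; the opposite case is symmetric. Take any $S_{\eta'}$ and any vertex $y\in\Lambda_{n+k}$. Within $C\rho$ of $y$ there is a vertical translate $x'$ of $x$ with the same patch of radius $\rho$. By (4.1),

$$F'(x')-F_n^-\ge\omega_n/2-e_n.$$

The function $F'-F_n^-$ is nonnegative and harmonic to the right of $\Lambda_n$. Apply (3.5) along a chain of discs from $x'$ to $y$, whose number is bounded in terms of $k$. This gives $F'(y)-F_n^-\ge c_k(\omega_n/2-e_n)$, with $c_k\in(0,1)$ independent of $n$. Hence

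$$\omega_{n+k}\le(1-c_k/2)\,\omega_n+c_ke_n.\tag{4.2}$$

Fix $k$ so large that $C\theta^k\big(1+(1-\sqrt\theta)^{-1}\big)\le1/4$. Choose $q\in[\sqrt\theta,1)$ with $q^k\ge1-c_k/4$, and $M\ge1$ with $\omega_j\le Mq^j$ for $j<k$. If $\omega_j\le Mq^j$ for all $j\le n$, then $e_n\le Mq^n/4$, and (4.2) gives $\omega_{n+k}\le Mq^{n+k}$. By induction, $\omega_n\le Mq^n$ for all $n$.

Thus $F$ tends to a constant $F_\infty>0$, independent of $\eta$, with error $O((\operatorname{Re}x)^{-\alpha})$.

### C. The value of $\beta$

Away from the worm, an edge and its mirror image carry the same increment of $m$. So $m(sx)-m(x)$ equals a constant $J$ for large $\operatorname{Re}x$. By repetitivity along the wall, $J$ does not depend on $\eta$.

The parity of $m$ distinguishes the classes $\{1,2\}$ from $\{3,4\}$, and $s$ exchanges these two sets. Therefore $J$ is odd, and in particular nonzero. We define

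$$\beta=F_\infty^{1/J},\qquad h=\log\psi-m\log\beta.\tag{4.3}$$

The function $h$ has no jump across a worm, in the following sense.

**Lemma 5.** *Let $\xi$ be regular, and let $s$ be the reflection in a wall $\ell$. Let $y$ be a vertex of $T_\xi$ at distance $d$ from $\ell$, with $d_0\le d\le\rho/10$. Suppose that some $\eta\in\ell^*$, lying on no other starred wall, is separated from $\xi$ by no wall that meets $B(y,\rho)$. Then $sy$ is a vertex of $T_\xi$, and*

$$|h(sy)-h(y)|\le C\big(d^{-\alpha}+(d/\rho)^\alpha\big).$$

*Proof.* After applying an element of $G$, we may assume $\ell=\ell_0$ and $\operatorname{Re}\xi>0$. By (P1), $T_\xi$ agrees with $S_\eta$ on $B(y,\rho-r_1)$. For $S_\eta$, the difference is $O(d^{-\alpha})$ by (4.3). By (3.6), passing to $T_\xi$ changes it by $O((d/\rho)^\alpha)$. ∎

## V. The ansatz for the ground state

### A. The case of the Penrose tiling

We work on $T_0$ and normalize $h(o)=0$. By Lemma 4 and the bound on $m$,

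$$|h(x)|\le C\log(2+|x-o|).\tag{5.1}$$

The plan is to repeat the construction of Lemma 2 for $h$. By Lemma 5, a much smaller penalty now suffices, and the resulting functions are almost exactly periodic.

*Two envelopes.* For large $R$, put $\delta=R^{-\alpha/10}$, $d=R^{1/4}$ and

$$p(g)=\delta\Big(2N(g^*\xi_0)+\frac{|go-o|}{4R}\Big).$$

If the wall of $s$ meets $B(o,2R)$, then $|so-o|\le4R$. If it also separates $g^*\xi_0$ from $\xi_0$, Lemma 1(b) gives

$$p(sg)\le p(g)-\delta.\tag{5.2}$$

Call $g$ *admissible* at a vertex $x$ if no wall within distance $d$ of $x$ separates $g^*\xi_0$ from $\xi_0$. Then $g^{-1}x$ is a vertex of $T_0$. For $x\in B(o,R+r_0)$, define

$$h^+(x)=\max_g\,[h(g^{-1}x)-p(g)],\qquad h^-(x)=\min_g\,[h(g^{-1}x)+p(g)],$$

where $g$ runs over the elements admissible at $x$.

The identity is admissible and has $p=0$. By (5.1), $|h(g^{-1}x)|\le C\log R+C\log(1+p(g))$. So the extrema are attained, and they are attained with $p(g)\le C\log R$. By Lemma 1(a), the optimal parameter $g^*\xi_0$ lies in the open disc $\mathbb D$ of radius $\vartheta=R^{\alpha/5-1}$ around $\xi_0$.

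**Lemma 6.** *In $B(o,R)$, the function $\Phi^+=\beta^me^{h^+}$ is a subsolution and $\Phi^-=\beta^me^{h^-}$ is a supersolution.*

*Proof.* We treat $\Phi^+$; for $\Phi^-$ the inequalities are reversed. Let $g$ be optimal at $x$. By (P1), the function

$$y\mapsto\beta^{m(y)}e^{h(g^{-1}y)-p(g)}$$

is a constant multiple of $\psi(g^{-1}y)$ on $B(x,r_0)$, and it solves the equation at $x$. It equals $\Phi^+$ at $x$. So it suffices to show that

$$h^+(y)\ge h(g^{-1}y)-p(g)\qquad\text{for }|y-x|\le r_0.\tag{5.3}$$

This is clear if $g$ is admissible at $y$. Otherwise we make $g$ admissible by reflections, without lowering the right-hand side.

Call a wall *near* if its star meets $\mathbb D$. Only near walls can separate points of $\mathbb D$. A reflection in a wall that separates a parameter from $\xi_0$ moves it closer to $\xi_0$, so all our parameters stay in $\mathbb D$. Every wall that separates $g^*\xi_0$ from $\xi_0$ has distance at least $d-r_0$ from $y$. One of them, $\ell$, has distance at most $d$.

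Suppose first that $\ell$ is the only near wall that meets $B(y,R^{1/2})$. Then $sg$ is admissible at $y$. Apply Lemma 5 to $gT_0$, with $\rho=R^{1/2}$ and a generic $\eta\in\ell^*\cap\mathbb D$. It gives

$$|h((sg)^{-1}y)-h(g^{-1}y)|\le CR^{-\alpha/4}\le\delta.$$

Together with (5.2), this proves (5.3).

Suppose now that a second near wall meets $B(y,R^{1/2})$. Since $R^{3/4}\vartheta\to0$, (P2) shows that all near walls meeting $B(y,R^{3/4})$ pass through one point $z$. Moreover $|z-y|\le CR^{1/2}$. Consider the sectors formed by the stars of all walls through $z$.

Reflect the current parameter in a side through which the segment to $\xi_0$ leaves its sector. This removes exactly one wall from the set of walls through $z$ that separate it from $\xi_0$. After at most five steps this set is empty, and the resulting group element is admissible at $y$.

Each wall used separated the original parameter from $\xi_0$, so its distance from $y$ lies between $d-r_0$ and $CR^{1/2}$. Lemma 5 applies to each step, with $\rho=R^{3/4}$ and a generic $\eta\in\mathbb D$ on the chosen side. Each step thus changes the value of $h$ by at most $CR^{-\alpha/4}\le\delta$, and lowers $p$ by at least $\delta$. This proves (5.3). ∎

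*Approximate periods.* Let $\hat x$ maximize $h^+-h^-$ on $B(o,R+r_0)$, and call the maximum $\mu$. Put $\varsigma=\delta^{-1/2}/R$. Consider the parameters in $B(\xi_0,\varsigma)$ that are separated from $\xi_0$ by no wall within distance $d$ of $\hat x$. Since $d\varsigma\to0$, (P2) shows that they include a sector of angle $36^\circ$ with apex $\xi_0$. Hence they include a disc $\mathbb D'$ of radius $c\varsigma$. Let

$$Y=\{\hat x+\lambda:\ \lambda\in L,\ \xi_0-\lambda^*\in\mathbb D'\}\cap B(o,R).$$

By (P1), the points of $Y$ are vertices. For such a $\lambda$, an element $g$ is admissible at $\hat x$ exactly when $g$ followed by the translation $\lambda$ is admissible at $\hat x+\lambda$. By Lemma 1(c), the two penalties differ by at most $C\delta^{1/2}$. Hence

$$h^\pm(y)=h^\pm(\hat x)+O(\delta^{1/2}),\qquad y\in Y.$$

Let $U$ be the solution in $B(o,R)$ with boundary values $\Phi^+$. Lemma 6 and the comparison principle give $\Phi^+\le U\le e^\mu\Phi^-$. Since $\mu+h^-(\hat x)=h^+(\hat x)$, we conclude that

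$$\log U(y)-m(y)\log\beta=h^+(\hat x)+O(\delta^{1/2}),\qquad y\in Y.\tag{5.4}$$

*Nearby sites with equal patches.* Let $x$ and $x+\nu$ be vertices of $T_0$ with the same patch of radius $r$. Assume $|\nu|\le C_0r$ for a fixed constant $C_0$. We show that

$$|h(x+\nu)-h(x)|\le Cr^{-\alpha}.\tag{5.5}$$

First, $\nu\in L$, since the patch contains all four classes and none may be sent to class 0. Second, $|\nu^*|\le C/r$. Otherwise the set $(\xi_0+P_1)\setminus(\xi_0+P_1-\nu^*)$ would contain a disc large enough for (P3). This would give a vertex $z\in B(x,r)$ for which $z+\nu$ is not a vertex.

Define $R$ by $r=R\delta^{1/4}$. By linear repetitivity, copy the patch $B(x,cR)$ into $B(o,R/2)$, and keep the name $x$ for its center. The function $\psi$ becomes a positive solution $u$ on the copy. It suffices to prove (5.5) for $\tilde h=\log u-m\log\beta$.

By (P3), there is $y=\hat x+\lambda\in Y$ with

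$$|y-x|\le C/\varsigma=Cr\delta^{1/4}$$

and with $\xi_0-\lambda^*$ in the disc concentric to $\mathbb D'$ of half the radius. Since $|\nu^*|\le C\delta^{1/4}\varsigma$, the point $y+\nu$ also belongs to $Y$. Now (3.6) for $u/U$, combined with (5.4), gives

$$\tilde h(y+\nu)-\tilde h(y)=O(\delta^{\alpha/4}).$$

On $B(x,r-r_1)$, both $u$ and $u(\cdot+\nu)$ are solutions, and $m(\cdot+\nu)-m$ is constant. So (3.6) also gives

$$[\tilde h(x+\nu)-\tilde h(x)]-[\tilde h(y+\nu)-\tilde h(y)]=O(\delta^{\alpha/4}).$$

Since $\delta$ is a negative power of $r$, these two estimates prove (5.5), with a smaller $\alpha$.

*Arbitrary sites with equal patches.* Let $x,y\in T_0$ have the same patch of radius $r$. Put $x_0=x$. For $k\ge1$, choose $x_k$ within $C2^kr$ of $x$ that has the same patch of radius $2^kr$ as $y$. Take $x_k=y$ as soon as this is allowed. Estimate (5.5) applies to each pair $x_k,x_{k+1}$, so

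$$|h(x)-h(y)|\le C\sum_{k\ge0}(2^kr)^{-\alpha}\le Cr^{-\alpha}.$$

There are finitely many patches of a given radius, so $h$ is bounded. Thus $A=e^h$ satisfies (1.2) and (1.3) on $T_0$.

For a vertex of any other Penrose tiling, define $A$ as the limit of its values at vertices of $T_0$ that share larger and larger patches with it. The bounds pass to the limit, and so does the local equation

$$\varepsilon_xA(x)=\sum_yt_{xy}\,\beta^{m(y)-m(x)}A(y).$$

Hence $A\beta^m$ is the unique positive solution on that tiling. This proves the theorem for Penrose tilings. ∎

### B. The case of the Ammann–Beenker tiling

Only the data of Sec. II A have to be replaced [14]. Take $\zeta=e^{i\pi/4}$, $\zeta^*=\zeta^3$, $L=\mathcal O=\mathbb Z[\zeta]$, and

$$o=\frac1{1-\zeta}=\frac{1+\zeta+\zeta^2+\zeta^3}2,\qquad\xi_0=o^*.$$

The vertices of $T_\xi$ are the $x\in o+\mathcal O$ for which $x^*-\xi$ lies in the centered regular octagon with edges $\zeta^j$. The group $G$ is defined by the same formulas as before. The walls are $\lambda+\zeta^j\mathbb R$, with stars $\lambda^*+\zeta^{3j}\mathbb R$, and we take $\ell_0=\mathbb R$. These tilings are also linearly repetitive [15].

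The corners of the octagon lie in $o^*+\mathcal O$, which gives (P1). The proofs of (P2) and (P3) hold with $\mathbb Z[\sqrt2]$ and its unit $1+\sqrt2$. Both $o$ and the crossing points of walls lie in $\frac12\mathcal O$. Lemma 1 uses four wall normals instead of five.

The mirror directions of $G$ are the multiples of $22.5^\circ$, so the choice of directions in Lemma 3 is still possible. The octagon takes the place of $P_1$ in the proof of (5.5).

The potential $m$ is again determined locally, is preserved by isometries, and grows at most logarithmically [5,6]. It changes by $\pm1$ along every edge. The two sublattices of the bipartite graph are given by $x-o$ modulo $1-\zeta$. Since $\bar o-o=1-2o\equiv1$ modulo $1-\zeta$, reflections in walls exchange them. Therefore $o$ lies on no wall, and the jump $J$ is odd. The rest of the proof is unchanged. ∎

## VI. Multifractal analysis

Consider the $2l$-fold inflations of a Penrose vertex star used in Ref. [4]. For $b>0$, the sum of $b^{m(x)}$ over such a patch grows like $\Omega(b)^l$. Here $\Omega(b)$ is the leading eigenvalue of an explicit $8\times8$ matrix [2,4].

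Since $A$ is bounded above and below, for every real $q$ we have

$$\frac{\sum_x\psi(x)^{2q}}{\big(\sum_x\psi(x)^2\big)^q}\asymp\left[\frac{\Omega(\beta^{2q})}{\Omega(\beta^2)^q}\right]^l,$$

with constants depending on $q$. The linear size of the patch is of order $\tau^{2l}$. For $q\neq1$, the generalized dimensions are therefore

$$D_q=\frac{q\log\Omega(\beta^2)-\log\Omega(\beta^{2q})}{2(q-1)\log\tau}.\tag{6.1}$$

This expression was derived for tuned Hamiltonians in Ref. [4], and from the ansatz in Ref. [6]. By the theorem, it holds for the ground state of every Hamiltonian (1.1) that satisfies our two assumptions.

If $\beta=1$, the ground state is bounded above and below. In all cases it lies between two powers of the distance from a fixed site. It is never exponentially localized, however strong the on-site energies are.

## VII. Conclusions

The form $A\beta^m$ does not depend on a tuning of parameters. On the Penrose and Ammann–Beenker tilings, it holds for the ground state of every symmetric finite-range vertex model with hopping of the sign in (1.1). The amplitude $A$ is determined by a patch of radius $r$ up to an error $O(r^{-\alpha})$. The number $\beta$ is fixed by the limiting ratio of the wave function on the two sides of a single worm.

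We have not obtained $\beta$ in closed form, and the theorem does not decide whether $\beta\neq1$ for a given Hamiltonian. The proof uses positivity throughout. It therefore does not cover hopping integrals of mixed sign or states inside the spectrum, which arise among the tuned solutions of Refs. [3,4]. Lemma 3 also uses planarity, so icosahedral tilings would require a further idea.
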